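\documentclass[leqno,letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\bZ}{\mathbb Z}
\newcommand{\bN}{\mathbb N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cT}{\mathcal T}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\row}{\mathtt{row}}
\newcommand{\col}{\mathtt{col}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{\bf Young domination is NP-hard\\ and has an approximation scheme}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
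A Young diagram $\cZ$ defines a growth rule on the Cartesian product of two complete graphs. The Young domination number with latency $L$ is the least size of a set that occupies this graph within $L$ steps. We prove that computing it is \textsf{NP}-hard, already for $L=\infty$ on the Hamming plane, which solves a problem of Gravner, Sivakoff, and Slivken. We then give a polynomial-time approximation scheme for every latency, finite or infinite, with a time bound independent of $L$. This answers both approximation questions of Gravner, Krnc, Milani\v{c}, and Raymond.

We also settle two extremal questions from these papers: the ratio between the domination numbers with latencies $L$ and $L+1$ is unbounded for every $L$, and the constant in the lower bound $|\cZ|/4$ for spanning sets is optimal. The proofs use an encoding of graphs in the boundary of a Young diagram, a multiscale regularity lemma, and total unimodularity.
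\end{abstract}

\section{Introduction}

\subsection{Motivation}

How small can a set be and still take over a graph under a monotone growth rule? On general graphs this question is intractable even for the simplest rules, because the graph can encode a hard problem. On a product of two complete graphs the situation is reversed. The graph is described by two numbers, and any difficulty has to come from the rule, which is itself only a monotone staircase. Several natural rules lead to closed formulas, so one could hope for an efficient method that handles all of them.

Gravner, Sivakoff, and Slivken \cite{GSS} asked about the complexity of this problem when time is unrestricted. Gravner, Krnc, Milani\v{c}, and Raymond \cite{GKMR} introduced a deadline, found constant-factor approximations, and placed the complexity question first on their list of open problems. We show that, unless $\mathsf P=\mathsf{NP}$, no polynomial-time algorithm solves the general problem exactly, and that every approximation ratio above $1$ is attainable in polynomial time.

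\subsection{Young domination}

We use the notation of \cite{GKMR}. Let $\bZ_+=\{0,1,\ldots\}$, and let $R_{a,b}=[0,a-1]\times[0,b-1]\subseteq\bZ_+^2$. A \emph{Young diagram}, or \emph{zero-set}, is a subset of $\bZ_+^2$ that is downward closed in the coordinatewise order. Its \emph{concave corners} are the minimal points of its complement.

The \emph{Hamming rectangle} $K_m\Box K_n$ has vertex set $R_{n,m}$, and the point $(j,i)$ lies in column $j$ and row $i$. For $A\subseteq R_{n,m}$, let $\row_i(A)$ and $\col_j(A)$ count the points of $A$ in row $i$ and in column $j$. A zero-set $\cZ$ determines the monotone transformation
\[
\cT(A)=A\cup\{(j,i)\in R_{n,m}\colon(\row_i(A),\col_j(A))\notin\cZ\}.
\]
Put $\cT^\infty(A)=\bigcup_{t\ge0}\cT^t(A)$. For $0\le L\le\infty$, a set $A$ is \emph{$\cZ$-dominating with latency $L$} if $\cT^L(A)=R_{n,m}$, and $\gamma^L(\cZ,m,n)$ is the least size of such a set. When $L=\infty$ we also say that $A$ \emph{spans}. The case $m=n=\infty$ is the \emph{Hamming plane}. There $\cZ$ is assumed finite, and a pair with an infinite coordinate is outside $\cZ$.

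For finite $m,n$ we may assume that $\cZ\subseteq R_{n,m}$. As in \cite{GKMR}, polynomial time then means time polynomial in $mn$. On the Hamming plane it means time polynomial in $|\cZ|$.

\subsection{Main results}

Our first theorem solves the last open problem of \cite{GSS}. It also answers Problem~1 of \cite[Section 9]{GKMR} when the latency is infinite or part of the input.

\begin{theorem}\label{thm-hard}
It is \textsf{NP}-complete to decide, given a finite zero-set $\cZ$ and an integer $g$, whether $\gamma^\infty(\cZ,\infty,\infty)\le g$. The same holds for $\gamma^\infty(\cZ,n,n)$ with $n\in\bN$ in the input, and for $\gamma^L(\cZ,n,n)$ with $n,L\in\bN$ in the input.
\end{theorem}

The published approximation ratios are $3$ for $L=1$ \cite{GKMR} and $4$ for $L=\infty$ \cite{GSS}. For other fixed $L$, both the ratio and the exponent of the running time in \cite{GKMR} grow with $L$. Problem~3 of that paper asks whether either dependence can be removed. We remove both, and bring the ratio arbitrarily close to $1$.

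\begin{theorem}\label{thm-ptas}
For every $\eps>0$ there is a deterministic algorithm which, given $m,n\in\bN$, a zero-set $\cZ\subseteq R_{n,m}$, and $L\in\bN\cup\{\infty\}$, finds a $\cZ$-dominating set with latency $L$ of size at most
\[
(1+\eps)\,\gamma^L(\cZ,m,n).
\]
Its running time is bounded by a polynomial in $mn$ that depends only on $\eps$.
\end{theorem}

By \eqref{eq-plane} below, $\gamma^L(\cZ,\infty,\infty)$ can be approximated equally well for $2\le L\le\infty$. Since $\gamma^L(\cZ,m,n)$ is an integer not exceeding $mn$, Theorem~\ref{thm-hard} excludes a running time polynomial in both $mn$ and $1/\eps$, unless $\mathsf P=\mathsf{NP}$. The degree of our polynomial grows extremely fast as $\eps\to0$.

We do not determine the complexity of exact computation for a fixed finite $L$. The next statement covers the special case requested in Problem~2 of \cite{GKMR}.

\begin{prop}\label{prop-corners}
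For fixed $L,p\in\bN$, the number $\gamma^L(\cZ,m,n)$ can be computed in polynomial time for zero-sets $\cZ\subseteq R_{n,m}$ with at most $p$ concave corners.
\end{prop}

The remaining two results concern the hyperbolic zero-sets
\[
\cH_x=\{(j,i)\in\bZ_+^2\colon (j+1)(i+1)\le x\},\qquad x\ge1.
\]
In \cite{GKMR} the ratio $\gamma^L/\gamma^{L+1}$ is shown to be unbounded for $L\le2$, and Problem~4 there asks about larger $L$.

\begin{theorem}\label{thm-latency}
For all $n\in\bN$ and all finite $L\ge0$,
\[
\tfrac12\,n^{1+2^{-L}}-n\le\gamma^L(\cH_n,n,n)\le(1+\ln n)\,n^{1+2^{-L}}.
\]
Consequently, $\sup_{\cZ,m,n}\gamma^L(\cZ,m,n)/\gamma^{L+1}(\cZ,m,n)=\infty$ for every finite $L\ge0$.
\end{theorem}

The first theorem of \cite{GSS} states that every finite zero-set satisfies
\begin{equation}\label{eq-gss}
|\cZ|/4\le\gamma^\infty(\cZ,\infty,\infty)\le|\cZ|,
\end{equation}
and that paper leaves open whether $1/4$ can be increased. It cannot.

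\begin{theorem}\label{thm-quarter}
As $n\to\infty$,
\[
\gamma^\infty(\cH_n,\infty,\infty)=\Bigl(\frac14+\cO\Bigl(\frac1{\ln n}\Bigr)\Bigr)|\cH_n|.
\]
\end{theorem}

\subsection{Related work}

Growth with a general zero-set was introduced in \cite{GSS} and studied further in \cite{GPS}. The size of a smallest spanning set is known for rectangular zero-sets \cite{BBLN} and for triangular ones \cite{BMT}. Its ratio to $|\cZ|$ equals $1$ for rectangles and tends to $1/2$ for large triangles. Exact formulas with latency $1$ are given in \cite{GKMR}.

Most hardness results for growth processes take the host graph as input. Examples are the inapproximability of target set selection \cite{Chen} and the hardness of weak saturation \cite{TT,CX}. Closer in spirit to Theorem~\ref{thm-hard} is the result of Hartarsky and Mezei \cite{HM} that the difficulty of a critical bootstrap percolation rule on $\bZ^2$ is \textsf{NP}-hard to compute. There, too, the input is the rule, although it is a family of finite subsets of the lattice and not a single staircase.

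Approximation schemes for dense problems go back to \cite{AKK,FK}, and we borrow from \cite{FK} the idea of optimizing over a coarse description given by a regularity lemma. Those methods have an additive error of order $\eps mn$, which can be far larger than $\gamma^L$. Our regularity lemma controls only degrees, as do the degular partitions studied in \cite{GH}, and is proved by Szemer\'edi's energy increment argument \cite{Sze}.

\subsection{Overview of the methods and structure of the paper}

For hardness, we attach a tall column to the zero-set. It forces a spanning set to meet very many rows, and so leaves only a small budget for further points in those rows. The rest of the boundary encodes a graph in such a way that the best use of the budget is a clique.

The approximation scheme rests on the observation that the problem becomes a totally unimodular linear program once we prescribe the count of every line at every time. We show that polynomially many prescriptions suffice. An optimal set may be spread over logarithmically many scales, so we can afford only a bounded number of bits per scale. Moreover, a count that is too small by one can stop the growth. We therefore round all counts upward, and prove that the resulting excess can be paid for once, however long the dynamics runs.

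Section~\ref{sec-prelim} collects the tools and proves Proposition~\ref{prop-corners}. Theorem~\ref{thm-hard} is proved in Section~\ref{sec-hard}, Theorem~\ref{thm-ptas} in Section~\ref{sec-ptas}, and Theorems~\ref{thm-latency} and~\ref{thm-quarter} in Section~\ref{sec-hyp}. These three sections are independent of each other.

\section{Preliminaries}\label{sec-prelim}

The transformation $\cT$ commutes with permutations of rows and of columns. To pass between rectangles and the plane we use \cite[Theorem 1.6]{GKMR}: if $\cZ\subseteq R_{a,b}$ and $2\le L\le\infty$, then
\begin{equation}\label{eq-plane}
\gamma^L(\cZ,m,n)=\gamma^L(\cZ,\infty,\infty)\qquad\text{for all }m,n>ab.
\end{equation}

The first lemma is a variant of the spanning criterion for enhanced growth in \cite{GPS}.

\begin{lemma}\label{lem-span}
Let $\cZ$ be a finite zero-set and $A$ a finite subset of the Hamming plane.
\begin{itemize}
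\item[(a)] If $A$ spans and its row counts and column counts are nonincreasing, then $(j+\row_i(A),i+\col_j(A))\notin\cZ$ for all $i,j\ge0$.
\item[(b)] Suppose that every $(j,i)\in\cZ\setminus A$ satisfies $(j+x,i+y)\notin\cZ$, where $x$ is the number of points of $A$ to its right in row $i$, and $y$ is the number of points of $A$ above it in column $j$. Then $A$ spans.
\end{itemize}
\end{lemma}

\begin{proof}
For (a), let $S$ be the union of $A$, the first $j$ columns, and the first $i$ rows. Any point outside $S$ has counts in $S$ at most $(j+\row_i(A),i+\col_j(A))$. If this pair is in $\cZ$, then $\cT(S)=S\ne\bZ_+^2$, and $A$ does not span.

For (b), use induction on $i+j$ to show that $(j,i)\notin A$ is eventually occupied. At some time the $j$ points to its left and the $i$ points below it are occupied. Its counts are then at least $(j+x,i+y)$. This pair is outside $\cZ$, by assumption if $(j,i)\in\cZ$, and by downward closure otherwise.
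\end{proof}

For the rest of this section, $m$, $n$, and $L$ are finite.

\begin{definition}
A \emph{schedule} consists of integers $r_t(i)\in[0,n]$ and $c_t(j)\in[0,m]$, for all rows $i$, columns $j$, and times $0\le t<L$. Its \emph{chain} $\emptyset=Y_0\subseteq\dots\subseteq Y_L$ is given by
\[
Y_{t+1}=Y_t\cup\{(j,i)\in R_{n,m}\colon(r_t(i),c_t(j))\notin\cZ\}.
\]
A set $B\subseteq R_{n,m}$ \emph{meets} the schedule if $B\cup Y_L=R_{n,m}$ and
\[
\row_i(B\cup Y_t)\ge r_t(i),\qquad\col_j(B\cup Y_t)\ge c_t(j)
\]
for all $i$, $j$, and $t<L$.
\end{definition}

The set $R_{n,m}$ meets every schedule.

\begin{lemma}\label{lem-lp}
A set that meets a schedule is $\cZ$-dominating with latency $L$. A smallest set that meets a given schedule can be found in time polynomial in $mnL$.
\end{lemma}

\begin{proof}
Let $B$ meet the schedule. If $B\cup Y_t\subseteq\cT^t(B)$, then the counts of $\cT^t(B)$ are at least $r_t(i)$ and $c_t(j)$, and so $B\cup Y_{t+1}\subseteq\cT^{t+1}(B)$. By induction, $\cT^L(B)=R_{n,m}$.

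In terms of its indicator vector $x$, a set meets the schedule exactly when $x_z=1$ for $z\notin Y_L$,
\[
\sum_{z\in(\text{row }i)\setminus Y_t}x_z\ge r_t(i)-\row_i(Y_t)\qquad\text{for all $i$ and $t<L$},
\]
and the corresponding inequalities hold for columns. The sets $(\text{row }i)\setminus Y_t$ form a laminar family, that is, any two are nested or disjoint. So do the sets $(\text{column }j)\setminus Y_t$. The incidence matrix of a union of two laminar families is totally unimodular \cite[Theorem 41.11]{Sch}. Hence the linear program that minimizes $\sum_zx_z$ under these constraints and $0\le x\le1$ has an integral optimal vertex, which can be found in polynomial time.
\end{proof}

In \cite[Lemma 6.1]{GKMR}, an increase of the counts is simulated by adding new points for each time step, which costs a factor $L$. Choosing the points that would be occupied last avoids this factor.

\begin{lemma}\label{lem-repair}
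Fix a schedule and a set $A$ with $A\cup Y_L=R_{n,m}$. Suppose that real numbers $\delta_i,\delta'_j\ge0$ satisfy
\[
\row_i(A\cup Y_t)\ge r_t(i)-\delta_i,\qquad\col_j(A\cup Y_t)\ge c_t(j)-\delta'_j
\]
for all $i$, $j$, and $t<L$. Then some set of size at most $|A|+\sum_i\delta_i+\sum_j\delta'_j$ meets the schedule.
\end{lemma}

\begin{proof}
As counts are integers, we may round $\delta_i$ and $\delta'_j$ down. Order the points of row $i$ outside $A$ by the time at which they enter the chain, breaking ties arbitrarily. Select the last $\delta_i$ of them, or all of them if there are fewer. Do this for every row and, with $\delta'_j$, for every column. Let $B$ be $A$ together with all selected points.

If row $i$ of $B\cup Y_t$ is full, its count is $n\ge r_t(i)$. Otherwise the row has an unselected point outside $A\cup Y_t$. Then $\delta_i$ points were selected for this row, and none of them is in $Y_t$. Thus $\row_i(B\cup Y_t)\ge\row_i(A\cup Y_t)+\delta_i\ge r_t(i)$. Columns are symmetric.
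\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-corners}]
Let $A$ be optimal. Let $r_t(i)$ be the largest first coordinate of a concave corner that does not exceed $\row_i(\cT^t(A))$; it exists because some concave corner has first coordinate $0$. Define $c_t(j)$ in the same way from second coordinates. This rounding does not affect whether a pair of counts lies in $\cZ$. Therefore $\cT^t(A)=A\cup Y_t$, and $A$ meets the schedule. Each line has one of at most $p^L$ sequences of values, so up to permutations of lines there are at most $((m+1)(n+1))^{p^L}$ schedules of this kind. Apply Lemma~\ref{lem-lp} to each of them and take the minimum.
\end{proof}

\section{Hardness of Young domination with infinite latency}\label{sec-hard}

We reduce from the \textsf{NP}-complete problem of deciding whether a graph $G$ has a clique with $k$ vertices \cite{Karp}. Let $G$ have vertex set $[0,p]$ and edge set $E$. We may assume that $k\ge2$ and $|E|\ge\binom k2$.

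\subsection{Encoding the graph}

Let $T_p=\{(x,y)\in\bZ_+^2\colon x+y\le p-1\}$. A set $U$ of vertices is represented by the Young diagram
\[
P_U=T_p\cup\{(u,p-u)\colon u\in U\}\subseteq T_{p+1}.
\]
In particular, every edge $e$ has a diagram $P_e$. Put
\[
s=|T_p|+k,\qquad w=2s,\qquad M=3w|E|,
\]
and note that $w\ge2p+2$. Let $e_0,\ldots,e_{M-1}$ be a list in which every edge appears $3w$ times.

Divide $\bZ_+^2$ into \emph{tiles} $(qw,q'w)+R_{w,w}$, and call $q+q'$ the \emph{level} of the tile. Let $\cX$ be the union of all tiles of level at most $M-2$ and of the sets
\[
(qw,(M-1-q)w)+P_{e_q},\qquad 0\le q\le M-1.
\]
Thus $\cX$ is a staircase with steps of size $w$, with the diagram of an edge placed in each concave corner. It is a Young diagram contained in $R_{Mw,Mw}$, and
\begin{equation}\label{eq-step}
\col_{j-1}(\cX)\le\col_j(\cX)+w+p+1\qquad\text{for all }j\ge1.
\end{equation}

The \emph{tail} of $v\in\bZ_+^2$ is $\cX_v=\{z\in\bZ_+^2\colon v+z\in\cX\}$. For a Young diagram $\cY$, let
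\[
\Gamma(\cY)=\{v\in\bZ_+^2\colon\cX_v\not\subseteq\cY\}.
\]
This is a Young diagram contained in $\cX$; it is the infimal difference of $\cX$ and $\cY$ in the terminology of \cite{GPS}. Finally, let
\[
b=|\cX|-(M-1)s-M(|T_p|+1)-3w\binom k2.
\]

\begin{lemma}\label{lem-tails}
If $U$ is a clique with $k$ vertices, then $|\Gamma(P_U)|=b$. If there is no such clique, then $|\Gamma(\cY)|\ge b+3w$ for every Young diagram $\cY$ with $|\cY|\le s$.
\end{lemma}

\begin{proof}
Let $|\cY|\le s$. We count, tile by tile, the points $v\in\cX$ with $\cX_v\subseteq\cY$.

A tile of level at most $M-3$ has no such points. Indeed, the tile to its right lies in $\cX$, so all its tails have more than $w>s$ elements.

Consider one of the $M-1$ tiles of level $M-2$, and let $o$ be its top right point. For $v$ in the tile we have $o-v\in\cX_v$, so at most $s$ points are counted. Exactly $s$ are counted when $\cY=P_U$ with $|U|=k$. To see this, let $o-v\in P_U$. Then $v$ lies in the last $p+1$ rows and the last $p+1$ columns of the tile. As $w\ge2p+2$, no point of $\cX$ outside the tile is coordinatewise at least $v$. Hence $\cX_v$ is the rectangle with top right point $o-v$, which is contained in $P_U$.

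Each of the $M$ tiles of level $M-1$ meets $\cX$ in a translate of some $P_e$. The bottom left point has tail $P_e$, and the other $|T_p|+1$ points have tails contained in $T_p$.

Let $\nu(\cY)$ be the number of edges $e$ with $P_e\subseteq\cY$. We have shown that
\[
|\Gamma(\cY)|\ge b+3w\Bigl(\binom k2-\nu(\cY)\Bigr),
\]
with equality when $\cY=P_U$ and $|U|=k$. This proves the first claim. If $\nu(\cY)>0$, then $\cY\supseteq T_p$, so $\cY$ contains at most $k$ points $(u,p-u)$. Therefore $\nu(\cY)$ is the number of edges induced by a set of at most $k$ vertices. Without a clique of size $k$, this is at most $\binom k2-1$.
\end{proof}

\subsection{Enforcing the budget}

Let $h=b+2w$ and define
\[
\cZ=R_{1,h}\cup\bigl((1,0)+\cX\bigr).
\]
Since $s\le w^2$ and $3w\binom k2\le M$, the number $b$ is at least the total size of the tiles of level at most $M-3$. Hence $h\ge(M-2)w^2+2w\ge Mw$, and $\cZ$ is a Young diagram. For $x,y\ge0$,
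\begin{equation}\label{eq-shift}
(x+1,y)\in\cZ\iff(x,y)\in\cX.
\end{equation}

\begin{lemma}\label{lem-yes}
If $G$ has a clique $U$ with $k$ vertices, then $\gamma^\infty(\cZ,\infty,\infty)\le h+s$.
\end{lemma}

\begin{proof}
Let $r_i=\row_i(P_U)$ and $c_j=\col_j(\Gamma(P_U))$. Then $\sum_ir_i=s$, $\sum_jc_j=b$, and $r_i=0$ for $i>p$. The tail of $(j,c_j)$ is contained in $P_U$, while $(r_i,i)\notin P_U$. Therefore
\begin{equation}\label{eq-cover}
(j+r_i,i+c_j)\notin\cX\qquad\text{for all }i,j\ge0.
\end{equation}
Taking $i=p+1$ gives $\col_j(\cX)\le c_j+p+1$. By \eqref{eq-step},
\begin{equation}\label{eq-height}
\col_j(\cZ)=\col_{j-1}(\cX)\le c_j+2w\qquad\text{for all }j\ge1.
\end{equation}

We construct a set $A$ of size $h+s$. In each row $i<2w$, place $r_i+1$ points in columns to the right of all of $\cZ$. In each of the $b$ rows $i\in[2w,h-1]$, place a single point $(\pi(i),i)$, where $\pi$ is the nonincreasing function that takes each value $j$ exactly $c_j$ times.

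Let $(j,i)\in\cZ\setminus A$, so that $i<h$. Suppose that $i\ge2w$ and $\pi(i)<j$. Then $j\ge1$, and the $c_j$ points of $A$ in column $j$ lie in rows $2w,\ldots,i-1$. This gives $i\ge c_j+2w$, contrary to \eqref{eq-height}. Hence $i<2w$ or $\pi(i)>j$. In both cases $A$ has $r_i+1$ points to the right of $(j,i)$ and $c_j$ points above it. By \eqref{eq-shift} and \eqref{eq-cover}, $(j+r_i+1,i+c_j)\notin\cZ$. Lemma~\ref{lem-span}(b) shows that $A$ spans.
\end{proof}

\begin{lemma}\label{lem-no}
If $\gamma^\infty(\cZ,\infty,\infty)\le h+s$, then $G$ has a clique with $k$ vertices.
\end{lemma}

\begin{proof}
Let $A$ span, with $|A|\le h+s$, and order the lines so that the row counts and the column counts are nonincreasing. The set $A$ meets at least $h$ rows. Otherwise the union of the rows that it meets would be fixed by $\cT$, because $R_{1,h}\subseteq\cZ$. Consequently, the Young diagram $\cY$ with row lengths $r_i=\max(\row_i(A)-1,0)$ has at most $s$ points.

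Let $(j,y)\in\Gamma(\cY)$. There is a point $(x,i)\notin\cY$ with $(j+x,y+i)\in\cX$. As $x+1\ge r_i+1\ge\row_i(A)$, it follows from \eqref{eq-shift} that $(j+\row_i(A),i+y)\in\cZ$. Lemma~\ref{lem-span}(a) now gives $y<\col_j(A)$. Summing over the columns,
\[
|\Gamma(\cY)|\le|A|\le b+2w+s<b+3w,
\]
and Lemma~\ref{lem-tails} provides the clique.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-hard}]
The zero-set $\cZ$ has $\cO(M^2w^2)$ points and can be constructed in time polynomial in the size of $G$. Lemmas~\ref{lem-yes} and~\ref{lem-no} prove hardness on the plane. By \eqref{eq-plane}, the problem on the plane reduces to the one on the square with $n=|\cZ|^2+1$. There the dynamics stops within $n^2$ steps, so $\gamma^\infty=\gamma^L$ for $L=n^2$. On a finite square a proposed set can be checked by running the dynamics, so all three problems belong to \textsf{NP}.
\end{proof}

\section{A $(1+\eps)$-approximation to Young domination with arbitrary latency}\label{sec-ptas}

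The dynamics on $R_{n,m}$ stops within $mn$ steps, so we assume that $L\le mn$. Throughout this section, $k\ge2$ is a fixed integer that controls the accuracy. For $A\subseteq R_{n,m}$ we write $A[i]=\{j\colon(j,i)\in A\}$. All constructions treat rows and columns symmetrically, and we usually spell out only one of the two versions.

\subsection{Sketches}

Divide the rows and the columns into \emph{blocks}
\[
I_\alpha=[2^\alpha-1,2^{\alpha+1}-2]\cap[0,m-1],\qquad
J_\beta=[2^\beta-1,2^{\beta+1}-2]\cap[0,n-1],
\]
where $\alpha,\beta\ge0$ range over the indices for which these sets are nonempty. Thus $|I_\alpha|=2^\alpha$, except that the last block may be shorter. Given a power of two $M$, cut $I_\alpha$ into consecutive intervals of length $\ell_\alpha=\max(1,2^\alpha/M)$, the last one possibly shorter, and call them \emph{pieces}. Do the same for $J_\beta$. Every block has at most $M$ pieces.

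\begin{definition}\label{def-sketch}
Let $K\ge k$ be an integer and $M$ a power of two. A \emph{$(K,M)$-sketch} consists of the following data.
\begin{itemize}
\item[(S1)] Nonincreasing sequences $(\rho_\alpha)$ and $(\kappa_\beta)$ with values in $\{0,1,2,4,8,\ldots\}$, where $\rho_\alpha\le2n$ and $\kappa_\beta\le2m$.

The \emph{ratios} of the pair $(\alpha,\beta)$, and of each point of $J_\beta\times I_\alpha$, are $2^\beta/\rho_\alpha$ and $2^\alpha/\kappa_\beta$, with the value $\infty$ for a zero denominator. We write $\alpha\sim\beta$ if both ratios are between $1/K$ and $K$, inclusive. Let $W_\alpha$ be the union of the blocks $J_\beta$ with $\alpha\sim\beta$.
\item[(S2)] A partition of every block into \emph{classes}, each of which is a union of pieces. A set of rows, or of columns, is \emph{aligned} if it is a union of classes.
\item[(S3)] For every class $P\subseteq I_\alpha$ and every aligned $D\subseteq W_\alpha$, a number
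\[
\sigma_P(D)\in\{0,\rho_\alpha/k,2\rho_\alpha/k,\ldots,\rho_\alpha\},
\]
and the corresponding numbers for the classes of columns.
\end{itemize}
\end{definition}

The number $\rho_\alpha$ will bound the initial counts in the block $I_\alpha$. The number $\sigma_P(D)$ will estimate how many initial points a row of $P$ has outside the columns $D$.

\begin{lemma}\label{lem-count}
For fixed $k$, $K$, and $M$, all $(K,M)$-sketches can be listed in time polynomial in $mn$.
\end{lemma}

\begin{proof}
There are at most $2+\log_2(mn)$ blocks. At most $2^{x+y}$ nonincreasing sequences of length $x$ take values in a given set of size $y$, so there are polynomially many choices in (S1). Each block is related by $\sim$ to at most $1+2\log_2K$ blocks, and has at most $M$ pieces. Hence the number of choices in (S2) and (S3), for one block, is bounded in terms of $k$, $K$, and $M$.
\end{proof}

\subsection{Every set has an accurate sketch}

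Let $A\subseteq R_{n,m}$ and $N=|A|$. Order the lines so that the row counts and the column counts of $A$ are nonincreasing. Let $\rho_\alpha$ be the least element of $\{0,1,2,4,\ldots\}$ that bounds all row counts in $I_\alpha$, and define $\kappa_\beta$ likewise. Then $\rho_0\le2\,\row_0(A)$, and for $\alpha\ge1$ each of the $2^{\alpha-1}$ rows in $[2^{\alpha-1},2^\alpha-1]$ has count at least $\rho_\alpha/2$. Therefore
\begin{equation}\label{eq-mass}
\sum_\alpha2^\alpha\rho_\alpha\le4N,\qquad\sum_\beta2^\beta\kappa_\beta\le4N.
\end{equation}
From now on we permute lines only within their blocks, and keep these two sequences. We repeatedly use that the powers $2^\beta\le x$ have sum at most $2x$.

\begin{lemma}\label{lem-reg}
For every integer $K\ge k$ there is a power of two $M=M(K)\ge K$, depending only on $k$ and $K$, with the following property. For every $A$ as above, after a permutation of the lines within blocks, the sequences $(\rho_\alpha)$ and $(\kappa_\beta)$ extend to a $(K,M)$-sketch such that
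\begin{equation}\label{eq-accurate}
0\le\sigma_P(D)-|A[i]\setminus D|\le e_i
\end{equation}
for every class $P\subseteq I_\alpha$, every $i\in P$, and every aligned $D\subseteq W_\alpha$, where the numbers $e_i$ satisfy $\sum_ie_i\le22N/k$. The same sketch has the corresponding property for columns.
\end{lemma}

\begin{proof}
Let $W=\bigcup_{\alpha\sim\beta}J_\beta\times I_\alpha$. As $|W_\alpha|\le2K\rho_\alpha$, \eqref{eq-mass} gives $|W|\le8KN$. Put $\eta=1/(16k^2K^2)$. For a nonempty set $Q$ of columns, let $d(i,Q)=|A[i]\cap Q|/|Q|$, and let $d(P,Q)$ be the average of $d(i,Q)$ over $i\in P$.

\smallskip\noindent\emph{Step 1: refinement.}
Let $\cP_0$ partition each block $I_\alpha$ according to the value of $\lfloor k\,\row_i(A)/\rho_\alpha\rfloor$; a block with $\rho_\alpha=0$ is left whole. Define the partition $\cQ_0$ of the columns in the same way. Given $\cP_q$ and $\cQ_q$, obtain $\cP_{q+1}$ by splitting each part of $\cP_q$ inside $I_\alpha$ according to the vector
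\[
\bigl(\lfloor d(i,Q)/\eta\rfloor\colon Q\in\cQ_q,\ Q\subseteq W_\alpha\bigr),
\]
and obtain $\cQ_{q+1}$ symmetrically. Each block is related to at most $1+2\log_2K$ blocks. By induction on $q$, there is therefore a number $M_0$, depending only on $k$ and $K$, that bounds the number of parts in any block for all $q\le\eta^{-2}$.

Let $f_q$ be the function on $W$ that equals $d(P,Q)$ on $Q\times P$, for $P\in\cP_q$ and $Q\in\cQ_q$. These functions are the orthogonal projections of the indicator of $A\cap W$ onto an increasing sequence of subspaces of $\ell^2(W)$. Hence $\sum_q\|f_{q+1}-f_q\|_2^2\le|W|$, and we can fix $q<\eta^{-2}$ with
\[
\|f_{q+1}-f_q\|_2^2\le\eta^2|W|.
\]
Let $g$ be the projection given by the intermediate pair of partitions $(\cP_{q+1},\cQ_q)$. Then $\|g-f_q\|_2\le\|f_{q+1}-f_q\|_2$, so $\|g-f_q\|_1\le\eta|W|$ by the Cauchy--Schwarz inequality. Also, $|g(j,i)-d(i,Q)|\le\eta$ whenever $(j,i)\in W$ and $j\in Q\in\cQ_q$, by the definition of $\cP_{q+1}$. For $i\in P\in\cP_q$ with $P\subseteq I_\alpha$, put
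\[
\Delta_i=\sum_{Q\in\cQ_q,\ Q\subseteq W_\alpha}|Q|\,|d(i,Q)-d(P,Q)|.
\]
The last two estimates give
\begin{equation}\label{eq-delta}
\sum_i\Delta_i\le2\eta|W|\le\frac N{k^2K}.
\end{equation}
The same $q$ gives the corresponding bound for columns.

\smallskip\noindent\emph{Step 2: the classes.}
Let $M$ be the least power of two with $M\ge4kKM_0$. Give each row of $I_\alpha$ the \emph{weight} $\rho_\alpha$. Declare a row $i\in I_\alpha$ \emph{exceptional} if $\Delta_i>\rho_\alpha/k$. By \eqref{eq-delta}, these rows have total weight at most $N/(kK)$. In each part of $\cP_q$ inside $I_\alpha$, declare at most $\ell_\alpha-1\le2^\alpha/M$ further rows exceptional, so that the number of remaining rows is divisible by $\ell_\alpha$. By \eqref{eq-mass}, this adds weight at most $4M_0N/M\le N/(kK)$. Treat the columns in the same way, and let $X$ be the set of exceptional columns. Thus the exceptional rows have total weight at most $2N/(kK)$, and
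\begin{equation}\label{eq-exc}
\sum_\beta|X\cap J_\beta|\,\kappa_\beta\le\frac{2N}{kK}.
\end{equation}
The classes in a block are the remainders of its parts, together with one class formed by its exceptional lines; empty sets are discarded. Arrange the classes consecutively, with the exceptional one last. Then every class is a union of pieces.

\smallskip\noindent\emph{Step 3: the estimates.}
Let $\sigma_P(D)$ be the least value allowed in (S3) that is at least $\max_{i\in P}|A[i]\setminus D|$. The left inequality in \eqref{eq-accurate} is then clear, and for an exceptional row $i\in I_\alpha$ we may take $e_i=\rho_\alpha$.

Let $i$ and $i'$ belong to the same nonexceptional class in $I_\alpha$. An aligned set $D\subseteq W_\alpha$ differs from a union of parts of $\cQ_q$ inside $W_\alpha$ only in columns of $X\cap W_\alpha$. Therefore
\[
|A[i]\cap D|-|A[i']\cap D|\le\Delta_i+\Delta_{i'}+|X\cap W_\alpha|\le2\rho_\alpha/k+|X\cap W_\alpha|.
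\]
The counts of the rows $i$ and $i'$ differ by at most $\rho_\alpha/k$, by the definition of $\cP_0$. The rounding in $\sigma_P(D)$ adds at most another $\rho_\alpha/k$. So we may take $e_i=4\rho_\alpha/k+|X\cap W_\alpha|$. By \eqref{eq-exc},
\[
\sum_\alpha2^\alpha|X\cap W_\alpha|=\sum_\beta|X\cap J_\beta|\sum_{\alpha\colon\alpha\sim\beta}2^\alpha\le2K\sum_\beta|X\cap J_\beta|\,\kappa_\beta\le\frac{4N}k.
\]
Together with \eqref{eq-mass}, this gives $\sum_ie_i\le2N/(kK)+16N/k+4N/k\le22N/k$.
\end{proof}

A sketch does not record the positions of the points outside $W$. We next choose $K$ so that almost all such points have ratios that are very large even compared with $M$. Define
\[
K_0=k,\qquad K_{l+1}=k^2M(K_l)\quad(0\le l<k).
\]
For a given $l$, write $K=K_l$, $M=M(K_l)$, and $K'=K_{l+1}=k^2M$. Call a point of $A$ \emph{near} if both its ratios are between $1/K$ and $K$, \emph{far} if both exceed $K'$, and \emph{stray} otherwise. Permutations within blocks do not affect this classification.

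\begin{lemma}\label{lem-stray}
For some $l\in[0,k-1]$, at most $34N/k$ points of $A$ are stray.
\end{lemma}

\begin{proof}
The $k$ real intervals $(K_l,K_{l+1}]$ are disjoint, and each point has two ratios. Choose $l$ so that at most $2N/k$ points of $A$ have a ratio in $(K,K']$. Any other stray point either has a ratio below $1/K$, or has one ratio at most $K$ and the other above $K'$.

A row of $I_\alpha$ contains at most $2\rho_\alpha/K$ points with $2^\beta/\rho_\alpha<1/K$. By \eqref{eq-mass}, there are at most $8N/K\le8N/k$ such points in all.

If $2^\alpha/\kappa_\beta>K'$, then $J_\beta\times I_\alpha$ contains at most $2^\beta\kappa_\beta\le2^{\alpha+\beta}/K'$ points of $A$. Hence the number of points of $A$ with $2^\alpha/\kappa_\beta>K'$ and $2^\beta/\rho_\alpha\le K$ is at most
\[
\sum_\alpha\frac{2^\alpha\cdot2K\rho_\alpha}{K'}\le\frac{8KN}{K'}\le\frac{8N}k.
\]
Both bounds also hold with rows and columns exchanged, and $2+4\cdot8=34$.
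\end{proof}

\subsection{From a sketch to a schedule}

Fix an arbitrary $(K,M)$-sketch and let $K'=k^2M$. We construct a schedule from the sketch and $\cZ$ alone, in two stages.

First we run the dynamics predicted by the sketch. Let $V_0=\emptyset$. Suppose that $V_t$ is a union of products of a column class and a row class. For a row $i$ in a class $P\subseteq I_\alpha$, the set $V_t[i]$ is aligned, and we put
\begin{equation}\label{eq-virtual}
\bar r_t(i)=\min\bigl(n,\ |V_t[i]|+\lfloor\sigma_P(V_t[i]\cap W_\alpha)\rfloor\bigr).
\end{equation}
Define $\bar c_t(j)$ symmetrically, and let
\[
V_{t+1}=V_t\cup\{(j,i)\in R_{n,m}\colon(\bar r_t(i),\bar c_t(j))\notin\cZ\}.
\]
The numbers $\bar r_t$ and $\bar c_t$ are constant on classes, so $V_{t+1}$ is again a union of products of classes.

Formula \eqref{eq-virtual} counts a far point twice once that point belongs to $V_t$. To make up for this, the second stage speeds up a small set of lines. For each block $J_\beta$ let $u_\beta=\lfloor2^\beta/K'\rfloor$. From every class $Q\subseteq J_0\cup\dots\cup J_{\beta+1}$ take the first $\min(|Q|,u_\beta)$ columns, where $J_{\beta+1}=\emptyset$ if $J_\beta$ is the last block. These columns are the \emph{helpers} of $J_\beta$, and they form a set $S_\beta$. Helpers of the blocks $I_\alpha$ are defined symmetrically.

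\begin{lemma}\label{lem-helpers}
We have $|S_\beta|\le5\cdot2^\beta/k$. If $D$ is a nonempty aligned set of columns and $J_\beta$ is the last block that meets $D$, then
\[
|D\cup S_\beta|\ge\min(n,|D|+u_\beta).
\]
\end{lemma}

\begin{proof}
A block $J_{\beta'}$ has at most $M$ classes, so it contributes at most
\[
\min(2^{\beta'},2^\beta/k^2)\le2^{(\beta+\beta')/2}/k
\]
columns to $S_\beta$. Summing over $\beta'\le\beta+1$ gives the first claim, as $\sqrt2/(1-2^{-1/2})<5$.

For the second claim, suppose that $|S_\beta\setminus D|<u_\beta$. Then every class in $J_0\cup\dots\cup J_{\beta+1}$ that is disjoint from $D$ has fewer than $u_\beta$ columns, and so is contained in $S_\beta$. Thus $D\cup S_\beta=J_0\cup\dots\cup J_{\beta+1}$. Moreover $J_{\beta+1}\subseteq S_\beta\setminus D$, so $|J_{\beta+1}|<u_\beta<2^{\beta+1}$, and there are no later blocks. Hence $|D\cup S_\beta|=n$.
\end{proof}

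Say that a line \emph{follows} itself and every line in a block of which it is a helper. The \emph{schedule of the sketch} is
\[
r_t(i)=\max\{\bar r_t(i')\colon i\text{ follows }i'\},\qquad
c_t(j)=\max\{\bar c_t(j')\colon j\text{ follows }j'\}.
\]
It can be computed in polynomial time. Since $\cZ$ is downward closed, its chain $(Y_t)$ satisfies
\begin{equation}\label{eq-follow}
(j',i')\in V_t,\quad i\text{ follows }i',\quad j\text{ follows }j'
\quad\Longrightarrow\quad(j,i)\in Y_t.
\end{equation}
In particular, $V_t\subseteq Y_t$.

\begin{lemma}\label{lem-main}
Let $A$ be a $\cZ$-dominating set with latency $L$, and let $N=|A|$. For some $l\in[0,k-1]$ there is a $(K_l,M(K_l))$-sketch whose schedule is met by a set of size at most $(1+152/k)N$.
\end{lemma}

\begin{proof}
Permutations of lines preserve the assumption on $A$. Choose $l$ by Lemma~\ref{lem-stray}, and then the sketch by Lemma~\ref{lem-reg}. We verify the hypotheses of Lemma~\ref{lem-repair}.

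We first show by induction that $\cT^t(A)\subseteq A\cup V_t$. This is clear for $t=0$. Assume it for $t$, let $i$ belong to a class $P\subseteq I_\alpha$, and put $D=V_t[i]$. By \eqref{eq-accurate},
\[
\row_i(\cT^t(A))\le|D|+|A[i]\setminus D|\le|D|+|A[i]\setminus(D\cap W_\alpha)|\le|D|+\sigma_P(D\cap W_\alpha).
\]
The left side is an integer not exceeding $n$, so it is at most $\bar r_t(i)$. Likewise $\col_j(\cT^t(A))\le\bar c_t(j)$. Every point of $\cT^{t+1}(A)\setminus\cT^t(A)$ therefore belongs to $V_{t+1}$, which completes the induction. It follows that $A\cup Y_L=R_{n,m}$.

Let $s_i$ be the number of stray points in row $i$. Let $h_i$ be the sum of $\rho_\alpha$ over the blocks $I_\alpha$ of which $i$ is a helper. We claim that, for all $i$ and $t<L$,
\begin{equation}\label{eq-deficit}
\row_i(A\cup Y_t)\ge r_t(i)-(e_i+s_i+h_i).
\end{equation}
Again let $i\in P\subseteq I_\alpha$ and $D=V_t[i]$.

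\smallskip\noindent\emph{Case 1: $r_t(i)>\bar r_t(i)$.}
Then $r_t(i)=\bar r_t(i')$ for a row $i'$ in a block $I_{\alpha'}$ of which $i$ is a helper. By \eqref{eq-follow} and \eqref{eq-virtual},
\[
\row_i(Y_t)\ge|V_t[i']|\ge\bar r_t(i')-\rho_{\alpha'}\ge r_t(i)-h_i.
\]

\noindent\emph{Case 2: $r_t(i)=\bar r_t(i)$, and some far point $(j,i)$ has $j\in D$.}
Let $J_\beta$ be the last block that meets $D$. Since $(j,i)$ is far, $2^\beta>K'\rho_\alpha$, and so $u_\beta\ge\rho_\alpha$. Every column of $S_\beta$ follows a column of $D$, so \eqref{eq-follow} gives $Y_t[i]\supseteq D\cup S_\beta$. By Lemma~\ref{lem-helpers},
\[
\row_i(Y_t)\ge\min(n,|D|+\rho_\alpha)\ge\bar r_t(i).
\]

\noindent\emph{Case 3: $r_t(i)=\bar r_t(i)$, and no far point $(j,i)$ has $j\in D$.}
Now every point $(j,i)\in A$ with $j\in D\setminus W_\alpha$ is stray. By \eqref{eq-accurate},
\begin{align*}
\row_i(A\cup Y_t)&\ge|D|+|A[i]\setminus D|\ge|D|+|A[i]\setminus(D\cap W_\alpha)|-s_i\\
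&\ge|D|+\sigma_P(D\cap W_\alpha)-e_i-s_i\ge\bar r_t(i)-e_i-s_i.
\end{align*}

This proves \eqref{eq-deficit}. By the row version of Lemma~\ref{lem-helpers} and by \eqref{eq-mass}, $\sum_ih_i\le20N/k$. Hence
\[
\sum_i(e_i+s_i+h_i)\le(22+34+20)N/k=76N/k.
\]
The same argument applies to the columns, and Lemma~\ref{lem-repair} gives the required set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ptas}]
Take $k=\max(2,\lceil152/\eps\rceil)$ and replace $L$ by $\min(L,mn)$. For each $l\in[0,k-1]$ and each $(K_l,M(K_l))$-sketch, compute the schedule of the sketch and a smallest set that meets it. Return the smallest of all these sets.

The numbers $K_l$ and $M(K_l)$ depend only on $\eps$. By Lemmas~\ref{lem-count} and~\ref{lem-lp}, the running time is bounded by a polynomial in $mn$ that depends only on $\eps$. The output is $\cZ$-dominating with latency $L$ by Lemma~\ref{lem-lp}. Lemma~\ref{lem-main}, applied to an optimal set, bounds its size by $(1+\eps)\gamma^L(\cZ,m,n)$.
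\end{proof}

\section{Young domination with hyperbolic zero-sets}\label{sec-hyp}

Row $i$ of $\cH_x$ has $\lfloor x/(i+1)\rfloor$ points, and so $|\cH_x|=x\ln x+\cO(x)$. The next lemma shows that, for the zero-set $\cH_n$, one step can roughly square the average number of points per row, and can do no better.

\begin{lemma}\label{lem-square}
Let $\cZ=\cH_n$ and $m=n$. For $A\subseteq R_{n,n}$, put $\phi(A)=2(1+|A|/n)$. Then $\phi(\cT(A))\le\phi(A)^2$. Moreover, the sets $A_x=\cH_x\cap R_{n,n}$ satisfy $\cT(A_x)\supseteq A_{x^2/n}$ for all $x\ge n$.
\end{lemma}

\begin{proof}
Every $(j,i)\in\cT(A)\setminus A$ satisfies $(\row_i(A)+1)(\col_j(A)+1)>n$. These products, taken over all of $R_{n,n}$, sum to $(|A|+n)^2$. Hence $|\cT(A)|\le|A|+(|A|+n)^2/n$. With $y=1+|A|/n\ge1$, we obtain $\phi(\cT(A))\le2(y+y^2)\le4y^2=\phi(A)^2$.

Let $(j,i)\in A_{x^2/n}\setminus A_x$. As $(j,i)\notin\cH_x$, row $i$ and column $j$ of $\cH_x$ lie inside $R_{n,n}$. Therefore
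\[
(\row_i(A_x)+1)(\col_j(A_x)+1)>\frac{x^2}{(i+1)(j+1)}\ge n,
\]
and $(j,i)\in\cT(A_x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-latency}]
If $\cT^L(A)=R_{n,n}$, then Lemma~\ref{lem-square} gives $\phi(A)^{2^L}\ge\phi(R_{n,n})>n$, which implies the lower bound. For $x=n^{1+2^{-L}}$, the same lemma gives $\cT^L(A_x)\supseteq A_{n^2}=R_{n,n}$. Since $|A_x|\le\sum_{u=1}^nx/u\le(1+\ln n)x$, the upper bound follows. For fixed $L$, the two bounds show that
\[
\frac{\gamma^L(\cH_n,n,n)}{\gamma^{L+1}(\cH_n,n,n)}=n^{2^{-L-1}+o(1)}\to\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-quarter}]
The lower bound is \eqref{eq-gss}. For the upper bound, let
\[
A=(\cH_{5n/4}\setminus\cH_n)\cup\{(2n,i)\colon0\le i<n\}\cup\{(j,2n)\colon0\le j<n\}.
\]
Then $|A|=\frac14n\ln n+\cO(n)$. Let $(j,i)\in\cH_n$, and put $u=j+1$ and $v=i+1$. The number of points of $A$ to the right of $(j,i)$ is
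\[
x=\Bigl\lfloor\frac{5n}{4v}\Bigr\rfloor-\Bigl\lfloor\frac nv\Bigr\rfloor+1>\frac n{4v},
\]
and similarly the number of points above it is $y>n/(4u)$. By the inequality of arithmetic and geometric means,
\[
(u+x)(v+y)>\frac{(uv+n/4)^2}{uv}\ge n.
\]
Thus $(j+x,i+y)\notin\cH_n$, and $A$ spans by Lemma~\ref{lem-span}(b).
\end{proof}

\section{Open problems and further directions}

\begin{enumerate}
\item Our reduction places no bound on the number of steps, and Proposition~\ref{prop-corners} requires a bounded number of corners. This leaves the following part of Problem~1 in \cite{GKMR}.
\begin{quote}
Is there a fixed finite $L$ for which computing $\gamma^L(\cZ,m,n)$ is \textsf{NP}-hard? Is the case $L=1$ solvable in polynomial time?
\end{quote}

\item The algorithm of Section~\ref{sec-ptas} guesses the data on all scales at once, which puts the dependence on $\eps$ into the exponent.
\begin{quote}
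Can the ratio $1+\eps$ be achieved in time $f(\eps)\,(mn)^{\cO(1)}$ for some function $f$?
\end{quote}

\item In the multidimensional version proposed in \cite{GKMR}, the constraints of Lemma~\ref{lem-lp} form three or more laminar families, and total unimodularity is lost.
\begin{quote}
Does Young domination on products of three complete graphs have a polynomial-time approximation scheme?
\end{quote}
\end{enumerate}

\end{document}
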